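# Non-symmetric shift operators: the structure theorem for all root systems and all multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Horssen and van Pruijssen classified the non-symmetric shift operators of type $BC_1$. We prove the classification for every root system and every pair of complex multiplicities. The shift operators with a given shift form a module over the Cherednik operators that is either zero or free of rank one. We determine when it is nonzero, construct its generator, and compute the generator's principal symbol, including at the exceptional half-integral multiplicities. In particular, we obtain non-symmetric contiguity operators of type $BC_n$.

## 1. Introduction

### 1.1. Setting

Let $R$ be a crystallographic root system, possibly reducible or non-reduced, spanning the dual of a Euclidean space with complexification $\mathfrak h$. Let $W$ be its Weyl group, $R_+$ a positive system, $P$ and $Q$ the weight and root lattices, and $Q_+=\mathbb Z_{\ge0}R_+$. Let $K$ be the function field of the torus $H=\operatorname{Spec}\mathbb C[P]$.

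Let $\mathcal A$ be the algebra of operators $S=\sum_{w\in W}S_ww$, where the $S_w$ are differential operators with coefficients in $K$. The *order* of $S$ is the largest order of an $S_w$. Its *symbol* is its part of that order, an element of $K\otimes S(\mathfrak h)\otimes\mathbb CW$.

A *multiplicity* is a $W$-invariant function $k:R\to\mathbb C$. We put $k_{2\alpha}=0$ if $2\alpha\notin R$, and $\rho(k)=\frac12\sum_{\alpha>0}k_\alpha\alpha$. The commuting Cherednik operators are
$$T_\xi(k)=\partial_\xi+\sum_{\alpha\in R_+}\frac{k_\alpha\alpha(\xi)}{1-e^{-\alpha}}(1-s_\alpha)-\rho(k)(\xi),\qquad \xi\in\mathfrak h .$$
Define
$$\mathcal I(k,k')=\{S\in\mathcal A: ST_\xi(k)=T_\xi(k')S\text{ for all }\xi\},$$
$$\mathcal S(k,k')=\{S\in\mathcal I(k,k'):S\,\mathbb C[P]\subset\mathbb C[P]\}.$$
The elements of $\mathcal S(k,k')$ are the *non-symmetric shift operators*. Both spaces are $S(\mathfrak h)$-modules via $S\cdot p=S\,p(T(k))$.

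### 1.2. Previous results

The symmetric theory is due to Opdam [O1]; see also [HS, Ch. 3]. In the non-symmetric case the following is known.

* For $R=BC_1$, van Horssen and van Pruijssen [HP1, Thm. 4.8] give a structure theorem: $\mathcal S(k,k+\ell)$ is freely generated by a product of four kinds of fundamental operators (forward, backward, and two contiguity operators). Rank-one $q$-analogues of these operators are constructed in [HSc].
* For arbitrary $R$, Opdam and Toledano Laredo [OT] announced the existence and uniqueness of an operator shifting $k$ by $1$ and restricting to the symmetric shift operator.
* Van Horssen and van Pruijssen [HP2] constructed forward and backward operators for every linear character of $W$, together with $q$-analogues. They also pose a conjecture concerning fundamental operators.

These higher-rank results construct particular operators, and they do not include the contiguity shifts of $BC_n$. I know of no earlier classification in higher rank, even for generic $k$.

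### 1.3. New results

Let $\Phi=\{\alpha\in R_+:\alpha/2\notin R\}$. A *class* $C$ is a nonempty intersection of $\Phi$ with a $W$-orbit. Put $\pi_C=\prod_{\alpha\in C}\alpha^\vee\in S(\mathfrak h)$. For $\alpha\in\Phi$ put
$$a_\alpha=k_\alpha+k_{2\alpha},\qquad b_\alpha=k_{2\alpha}.$$
The *local parameters* of $k$ on the class $C\ni\alpha$ are $a_\alpha$ and, if $2\alpha\in R$, also $b_\alpha$. We denote them by $k_j$, $j\in\Lambda_C$, so that $|\Lambda_C|\in\{1,2\}$. With $\Lambda=\bigsqcup_C\Lambda_C$, the $k_j$ ($j\in\Lambda$) are linear coordinates on the space of multiplicities.

Let $L$ be the lattice of integer-valued multiplicities $\ell$ such that $\ell_\alpha$ is even whenever $2\alpha\in R$. Equivalently, the $\ell_j$ are integers whose parity is constant on each $\Lambda_C$. For $\ell\in L$ put
$$\Delta_\ell=e^{\rho(\ell)}\prod_{\alpha\in R_+}(1-e^{-\alpha})^{\ell_\alpha}\in K .$$
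For $x'-x\in\mathbb Z$ define
$$d(x,x')=\begin{cases}|x+x'|&\text{if }x\in\frac12+\mathbb Z,\ xx'<0,\\ |x'-x|&\text{otherwise,}\end{cases}\qquad d^+(x,x')=\begin{cases}|x+x'|&\text{if }x\in\frac12+\mathbb Z,\ x>0>x',\\ |x'-x|&\text{otherwise.}\end{cases}$$

**Theorem A.** *Let $k,k'$ be arbitrary complex multiplicities and $\ell=k'-k$.*

1. *If $\ell\notin L$, then $\mathcal I(k,k')=0$.*
2. *If $\ell\in L$, then $\mathcal S(k,k')$ is free of rank one over $S(\mathfrak h)$. It has a generator with symbol*
$$\Delta_\ell^{-1}\prod_C\pi_C^{\,n_C},\qquad n_C=\max_{j\in\Lambda_C}d^+(k_j,k'_j).$$
3. *Statement 2 holds for $\mathcal I(k,k')$ with $d$ in place of $d^+$.*

For $m\in\mathbb Z^\Lambda$ put $n_C(m)=\max_{j\in\Lambda_C}|m_j|$. Call $\ell\in L$ *fundamental* if, for some class $C$, we have $\ell_j=\pm1$ on $\Lambda_C$ and $\ell_j=0$ elsewhere. For such $\ell$ and $w\in W$ put $\langle\ell,k\rangle=\sum_j\ell_jk_j$ and
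$$\gamma_w(\ell,k)=\prod_{\alpha\in C,\ w^{-1}\alpha>0}\big(\alpha^\vee-\langle\ell,k\rangle-c^+\big)\prod_{\alpha\in C,\ w^{-1}\alpha<0}\big(\alpha^\vee+\langle\ell,k\rangle+c^-\big).\tag{1}$$
Here $(c^+,c^-)=(|\Lambda_C|,0)$ if $\ell_j$ is constant on $\Lambda_C$, and $(c^+,c^-)=(1,1)$ otherwise.

**Theorem B.** *For each $\ell\in L$ there is a unique family $G(\ell,k)\in\mathcal S(k,k+\ell)$, polynomial in $k$, with symbol $\Delta_\ell^{-1}\prod_C\pi_C^{n_C(\ell)}$. It has the following properties.*

1. *$G(\ell,k)$ generates $\mathcal S(k,k+\ell)$ if and only if $n_C(\ell)=\max_{j\in\Lambda_C}d^+(k_j,k_j+\ell_j)$ for all $C$. This holds whenever no $k_j+\ell_j$ lies in $\{-\frac12,-\frac32,\dots\}$.*

2. *If $n_C(\ell+\ell')=n_C(\ell)+n_C(\ell')$ for all $C$, then $G(\ell',k+\ell)G(\ell,k)=G(\ell+\ell',k)$. Hence $G(\ell,k)$ is a product of $\sum_Cn_C(\ell)$ such operators with fundamental shifts.*

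3. *Let $\gamma_w(\ell,k)$ be the product of the polynomials (1) attached to these factors. For all $\ell,\ell'\in L$,*
$$G(\ell',k+\ell)G(\ell,k)=G(\ell+\ell',k)\,r(T(k)),\qquad r=\frac{\gamma_1(\ell',k+\ell)\gamma_1(\ell,k)}{\gamma_1(\ell+\ell',k)}\in S(\mathfrak h).$$

4. *Suppose $k$ and $k+\ell$ are nonnegative and $\rho(k)$ is regular. For $\mu\in P$ define $w=w_\mu\in W$ by requiring $w^{-1}\alpha>0\iff\mu(\alpha^\vee)>0$ for $\alpha\in R_+$. Then the monic non-symmetric Jacobi polynomials satisfy*
$$G(\ell,k)E(\mu,k)=\chi_\ell(w)\;\gamma_w(\ell,k)\big(\mu+w\rho(k)\big)\;E(\mu-w\rho(\ell),k+\ell),$$
*where $\chi_\ell(w)=w(\Delta_\ell)/\Delta_\ell=\pm1$.*

For example, $BC_n$ with $n\ge2$ has six fundamental operators. Two have order $n(n-1)$. The other four, which include two contiguity operators, have order $n$.

For $BC_1$ we recover the operators of [HP1], up to a factor $2$. Theorem A adds something even there: if [HP1, Thm. 4.8] is read for an arbitrary fixed complex $k$, it needs the proviso in B(1). Indeed, with $z=e^\epsilon$, multiplication by $z-z^{-1}$ is a shift operator of order zero from $(k_\epsilon,k_{2\epsilon})=(0,\frac12)$ to $(0,-\frac12)$.

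We do not treat the $q$-case, and we have not compared Theorem B with the exact wording of the conjecture in [HP2].

**Method.** Induction on the symbol is Opdam's strategy [O1], used in rank one in [HP1]. Step 2 of Proposition 5.1 follows the idea of [HP2], which uses a polynomial from [O2, Lem. 3.9]. The additional ingredients are a sharp lower bound for symbols (§3), a criterion for dividing out superfluous factors (§4), and a symmetry of type $BC_n$ (§5).

## 2. A change of gauge

The one-form
$$\omega_k(\xi)=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\frac{1+e^{-\alpha}}{1-e^{-\alpha}}$$
is closed and $W$-invariant. So there is an automorphism $\tau_k$ of $\mathcal A$ that fixes $K$ and $W$ and sends $\partial_\xi$ to $\partial_\xi+\omega_k(\xi)$. We have $T_\xi(k)=\tau_k(Y_\xi(k))$, where
$$Y_\xi(k)=\partial_\xi-\sum_{\alpha\in\Phi}\alpha(\xi)v_\alpha s_\alpha,\qquad v_\alpha=\frac{a_\alpha}{1-e^{-\alpha}}+\frac{b_\alpha}{1+e^{-\alpha}} .$$
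Put $c_\alpha(k)=a_\alpha+b_\alpha$ and $\Omega=\sum_{w\in W}w$. We use the following standard facts; see [C], [O2, §2] and [HS, Thm. 2.1.1].

**(F1)** The $Y_\xi(k)$ commute. For simple $\alpha$ we have $s_\alpha Y_\xi-Y_{s_\alpha\xi}s_\alpha=-c_\alpha(k)\alpha(\xi)$. For $p\in S(\mathfrak h)^W$, the operator $p(Y(k))$ commutes with $W$.

**(F2)** For an orthonormal basis $(\xi_i)$ we have $\sum_iY_{\xi_i}(k)^2\,\Omega=\mathcal L(k)\Omega$, where
$$\mathcal L(k)=\sum_i\partial_{\xi_i}^2-\sum_{\alpha\in\Phi}(\alpha,\alpha)\left(\frac{a_\alpha(a_\alpha-1)}{4\sinh^2(\alpha/2)}-\frac{b_\alpha(b_\alpha-1)}{4\cosh^2(\alpha/2)}\right).$$

**(F3)** $\mathbb C[P]$ is a union of finite-dimensional $T(k)$-stable subspaces. For $k\ge0$ the $E(\mu,k)$ form a joint eigenbasis. The eigenvalue of $E(\mu,k)$ is $\mu+w_\mu\rho(k)=w_\mu(\mu_++\rho(k))$, where $\mu_+$ is the dominant element of $W\mu$. The coefficient of $e^\mu$ in $E(\mu,k)$ is $1$, and every exponent $\mu'$ that occurs satisfies $W\mu'\subset\mu_+-Q_+$.

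**Walls.** Let $\alpha\in C$ and $j\in\Lambda_C$. A *wall of type $j$* for $\alpha$ is an irreducible component of $\{e^\alpha=1\}$ if $j$ indexes $a_\alpha$, and of $\{e^\alpha=-1\}$ if $j$ indexes $b_\alpha$. The walls are exactly the components of the hypersurfaces $\{e^\beta=1\}$, $\beta\in R$.

A wall for $\alpha$ is fixed pointwise by $s_\alpha$, and a general point $h$ on it has stabilizer $\{1,s_\alpha\}$. Write nearby points as $h\exp X$. On $\mathfrak h$ use the coordinate $u=\alpha(X)$ together with $s_\alpha$-invariant linear coordinates $X_2,X_3,\dots$. Then
$$v_\alpha=\frac{k_j}{u}+O(1),\qquad \omega_k(\xi)=\frac{k_j\alpha(\xi)}{u}+O(1),\qquad \Delta_\ell=u^{\ell_j}\cdot(\text{unit}),\tag{2}$$
and the other $v_\beta$ are regular at $h$.

Define
$$\mathcal J(k,\kappa)=\{S\in\mathcal A:SY_\xi(k)=Y_\xi(\kappa)S\text{ for all }\xi\}.$$
For $m\in\mathbb Z$ put
$$t_m(x)=(-1)^m(x+m).$$
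For $m\in\mathbb Z^\Lambda$ define the multiplicity $t_mk$ by $(t_mk)_j=t_{m_j}(k_j)$.

**Lemma 2.1.**

(a) *The symbol of a nonzero element of $\mathcal J(k,\kappa)$ lies in $S(\mathfrak h)$.*

(b) *If $\ell\notin L$, then $\mathcal I(k,k+\ell)=0$.*

(c) *If $\ell\in L$, then $\mathcal I(k,k+\ell)=\Delta_\ell^{-1}\tau_k\big(\mathcal J(k,t_\ell k)\big)$.*

*Proof.* Let $S\neq0$ lie in $\mathcal J(k,\kappa)$ or in $\mathcal I(k,k+\ell)$, with order $N$ and symbol $\sum\sigma_ww$. The terms of order $N+1$ in the intertwining relation give $\sigma_w\cdot(w\xi-\xi)=0$ for all $\xi$. So $\sigma_w=0$ for $w\ne1$. The terms of order $N$ in the identity component then give $\partial_\xi\sigma_1=0$ in the first case, and $\partial_\xi\sigma_1=-\omega_\ell(\xi)\sigma_1$ in the second. This proves (a).

In the second case $\omega_\ell=d\log f$ for some $f\in K^\times$. The residues $\ell_j$ are therefore integers, and so are all $\ell_\alpha$. The function $f\prod_{\alpha>0}(1-e^{-\alpha})^{-\ell_\alpha}$ has constant logarithmic derivative $\rho(\ell)$. It is thus a unit of $\mathbb C[P]$, and $\rho(\ell)\in P$. For simple $\alpha$ we have $\rho(\ell)(\alpha^\vee)=\ell_\alpha+2\ell_{2\alpha}$, and $(2\alpha)^\vee=\alpha^\vee/2$. So for integer-valued $\ell$ the condition $\rho(\ell)\in P$ is equivalent to $\ell\in L$. This proves (b).

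Let $\ell\in L$. Since $d\log\Delta_\ell=\omega_\ell$ is invariant, $\chi_\ell$ is a character of $W$. By (2), $\chi_\ell(s_\alpha)=(-1)^{\ell_j}$ for $\alpha\in C$ and $j\in\Lambda_C$. Write $\chi_\ell$ also for the automorphism $\sum S_ww\mapsto\sum\chi_\ell(w)S_ww$. Checking on generators gives
$$\Delta_\ell\,\tau_{k+\ell}(S)\,\Delta_\ell^{-1}=\tau_k(\chi_\ell(S)).\tag{3}$$
In particular $\Delta_\ell T_\xi(k+\ell)\Delta_\ell^{-1}=\tau_k(Y_\xi(t_\ell k))$, which gives (c). ∎

## 3. The lower bound

**Proposition 3.1.** *Let $0\ne S\in\mathcal J(k,\kappa)$ have symbol $p$. Let $\alpha\in C$ and $j\in\Lambda_C$, and let $(\alpha^\vee)^n$ be the exact power of $\alpha^\vee$ dividing $p$. Then $\kappa_j=t_m(k_j)$ for some integer $m$ with $|m|\le n$.*

*If moreover $\ell\in L$ and $\Delta_\ell^{-1}\tau_k(S)$ preserves $\mathbb C[P]$, then $m$ can be chosen to satisfy $m\ge\ell_j$ as well.*

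*Proof.* Put $x=k_j$, $x'=\kappa_j$, $s=s_\alpha$ and $N=\deg p$. Let $h$ be a general point of a wall of type $j$ for $\alpha$.

*Step 1: rescaling along the orbit of $h$.* Let $\mathcal B$ be the algebra of differential-reflection operators with rational coefficients on $Wh\times\mathfrak h$. This is a disjoint union of copies of $\mathfrak h$, on which $W$ acts diagonally. Pulling back along $(h',X)\mapsto h'\exp(\delta X)$ and expanding in $\delta$ gives a homomorphism
$$\mathcal A\to\mathcal B((\delta)),\qquad \partial_\xi\mapsto\delta^{-1}\partial_\xi,\quad w\mapsto w.$$
In any image, the coefficient of $\delta^i$ is homogeneous of degree $i$, where $\deg X=1$ and $\deg\partial=-1$.

The image of $Y_\xi(k)$ is $\delta^{-1}y_\xi+O(1)$. Since $v_\beta$ has poles only at fixed points of $s_\beta$, the operator $y_\xi$ commutes with the characteristic function $1_h$ of $\{h\}\times\mathfrak h$. On that component, (2) gives
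$$y_\xi=\partial_\xi-x\,\alpha(\xi)u^{-1}s.$$
Define $y'_\xi$ in the same way from $\kappa$.

Let $\delta^eB$ be the leading term of the image of $S$. Then $By_\xi=y'_\xi B$. The proof of Lemma 2.1(a) applies in $\mathcal B$ and shows that the symbol of $B$ has locally constant coefficients. By homogeneity $B$ has order $-e$, so $-e\le N$. On the other hand, the top-order part $p(\partial)$ of $S$ occurs in the coefficient of $\delta^{-N}$, so $e\le-N$. Hence $e=-N$, and $B$ has symbol $p$ on every component.

*Step 2: reduction to one variable.* The operator $1_hB1_h$ on $\mathfrak h$ involves only the group elements $1$ and $s$, and it intertwines $y_\xi$ with $y'_\xi$. Taking $\xi\in\ker\alpha$ shows that its coefficients depend only on $u$. Write it as $\sum_IB_I\partial^I$, where the $\partial^I$ are monomials in $\partial_{X_2},\partial_{X_3},\dots$. Each $B_I$ is homogeneous of degree $|I|-N$ and intertwines $\partial_u-xu^{-1}s$ with $\partial_u-x'u^{-1}s$.

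Since $\partial_{\alpha^\vee}=2\partial_u$, we can fix $I$ such that $\partial_u^n\partial^I$ occurs in $p(\partial)$. With $\theta=u\partial_u$ we then have $B_I=u^{-n}F(\theta,s)$, where $F(\theta,1)$ and $F(\theta,-1)$ are polynomials of degree $n$. The intertwining relation reads
$$\big(\theta-n-(-1)^nx's\big)F(\theta,s)=F(\theta-1,-s)(\theta-xs).\tag{4}$$

Let $i\ge0$ be the least integer with $f_i:=F(x+i,(-1)^i)\ne0$. Then $i\le2n$, because $F(\theta,1)$ has at most $n$ roots. Evaluate (4) at $\theta=x+i$, $s=(-1)^i$. The right side vanishes: its second factor is zero if $i=0$, and its first factor is zero if $i>0$. Therefore $x'=t_m(x)$ with $m=i-n\in[-n,n]$.

*Step 3: preservation of polynomials.* Suppose that $S'=\Delta_\ell^{-1}\tau_k(S)$ preserves $\mathbb C[P]$. By (2), the expansion of $1_hS'1_h$ begins with $\delta^{-N-\ell_j}B'$. Up to a nonzero constant, $B'$ is obtained from $u^{-\ell_j}1_hB1_h$ by substituting $\theta+x$ for $\theta$.

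Given a homogeneous polynomial $g$ on $\mathfrak h$, choose $f\in\mathbb C[P]$ with leading Taylor term $g$ at $h$ and vanishing to sufficiently high order at the other points of $Wh$. Then $B'g$ is a coefficient in the expansion of the regular function $S'f$ at $h$. So $B'g$ is a polynomial.

Take $g=u^iX^I$ and then set $X_2=X_3=\dots=0$. We find that $f_i\,u^{i-n-\ell_j}$ is a polynomial. Hence $m=i-n\ge\ell_j$. ∎

## 4. Constant terms

Let $\mathcal O=\mathbb C[P][(1-e^{-\alpha})^{-1}:\alpha\in R_+]$, and let $\mathcal A_{\mathcal O}\subset\mathcal A$ consist of the operators with coefficients in $\mathcal O$. The formula
$$M(S)_{w,w'}=w^{-1}S_{ww'^{-1}}\,w$$
defines an injective homomorphism from $\mathcal A_{\mathcal O}$ to $W\times W$ matrices of differential operators. It is the matrix of left multiplication by $S$ in the basis $W$.

Expand the coefficients in powers of the $e^{-\alpha}$, $\alpha>0$:
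$$M(S)=\sum_{\beta\in P}e^{-\beta}M_\beta(S)(\partial).$$
The sum is supported in finitely many translates of $Q_+$. Each $M_\beta(S)(\nu)\in\operatorname{End}(\mathbb CW)$ is polynomial in $\nu\in\mathfrak h^*$. We write $[w]$ for the basis vectors of $\mathbb CW$.

Call $S$ *bounded* if the sum is supported in $Q_+$. The map $M_0$ is multiplicative on bounded operators. Elements of $W$ are bounded and act by left multiplication. The $Y_\xi(k)$ are bounded, and $\bar Y_\xi(k,\nu):=M_0(Y_\xi(k))(\nu)$ is given by
$$\bar Y_\xi(k,\nu)[w]=(w\nu)(\xi)[w]-\sum_{\alpha\in\Phi,\ w^{-1}\alpha<0}c_\alpha(k)\alpha(\xi)[s_\alpha w].$$
Each $s_\alpha w$ in this sum is shorter than $w$. So for regular $\nu$ there is a unique joint eigenbasis of the form
$$\varphi_w(k,\nu)=[w]+(\text{shorter elements}),$$
and $\varphi_w(k,\nu)$ has eigenvalue $w\nu$.

For bounded $S$, define $\gamma_w(S)\in S(\mathfrak h)$ by $\gamma_w(S)(w\nu)=M_0(S)(\nu)_{w,w}$. Equivalently, $\gamma_w(S)(\partial)$ is the constant term of the identity component $S_1$ when its coefficients are expanded in the $e^{-w\alpha}$, $\alpha>0$.

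**Lemma 4.1.** *Every $S\in\mathcal J(k,\kappa)\cap\mathcal A_{\mathcal O}$ is bounded, and for regular $\nu$*
$$M_0(S)(\nu)\,\varphi_w(k,\nu)=\gamma_w(S)(w\nu)\,\varphi_w(\kappa,\nu).$$
*Consequently $\gamma_w$ is multiplicative under composition of such intertwiners, and $\gamma_w(p(Y(k)))=p$.*

*Proof.* Let $\beta$ be minimal in the support of $M(S)$ for the order defined by $Q_+$. The coefficient of $e^{-\beta}$ in the intertwining relation is
$$\bar Y_\xi(\kappa,\nu-\beta)M_\beta(S)(\nu)=M_\beta(S)(\nu)\bar Y_\xi(k,\nu).$$
If $\beta\ne0$, the joint spectra $W(\nu-\beta)$ and $W\nu$ are disjoint for generic $\nu$, which forces $M_\beta(S)=0$. So $0$ is the only minimal element. Every element of the support lies above a minimal one, so $S$ is bounded.

The relation for $\beta=0$ shows that $M_0(S)(\nu)$ maps $\varphi_w(k,\nu)$ to a multiple of $\varphi_w(\kappa,\nu)$. Both bases are unitriangular, so that multiple is the diagonal entry. ∎

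Fix a $\mathbb C$-basis $(g_i)$ of $\mathcal O\rtimes W$. By induction on the order, every $S\in\mathcal A_{\mathcal O}$ has a unique expression
$$S=\sum_ig_i\,p_i(Y(k)),\qquad p_i\in S(\mathfrak h).\tag{5}$$
If $S$ depends polynomially on $k$, so do the $p_i$.

Call $\lambda\in\mathfrak h^*$ *non-resonant* if $w\lambda-\lambda\notin Q$ for all $w\ne1$. This excludes countably many proper affine subspaces.

**Lemma 4.2.** *Let $S\in\mathcal J(k,\kappa)\cap\mathcal A_{\mathcal O}$ and let $\lambda$ be non-resonant. If $\gamma_w(S)(\lambda)=0$ for all $w\in W$, then $p_i(\lambda)=0$ for all $i$.*

*Proof.* Fix $w$ and put $\nu=w^{-1}\lambda$. Let $V$ be the space of formal series $\sum_{\beta\in Q_+}e^{\nu-\beta}\psi_\beta$ with $\psi_\beta\in\mathbb CW$. Truncating by the height of $\beta$ gives finite-dimensional quotients of $V$. On these, the commuting operators $M(Y_\xi(k))$ are triangular with joint eigenvalues $w'(\nu-\beta)$, $w'\in W$.

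By non-resonance the eigenvalue $\lambda$ occurs exactly once, for $w'=w$ and $\beta=0$. Passing to the inverse limit, the $\lambda$-eigenspace in $V$ is a line. It is spanned by a series
$$U_w(k)=e^{\nu}\big(\varphi_w(k,\nu)+\cdots\big).$$
The same holds for $\kappa$. Lemma 4.1 therefore gives $M(S)U_w(k)=\gamma_w(S)(\lambda)U_w(\kappa)=0$.

Put $g=\sum_ip_i(\lambda)g_i$. By (5), $M(g)U_w(k)=M(S)U_w(k)=0$. Since $M(g)$ is a matrix of functions, it kills the $|W|$ columns $e^{-w^{-1}\lambda}U_w(k)$. These form a matrix of power series with unitriangular constant term, which is invertible. Hence $g=0$. ∎

We also need two standard formulas for the principal series of the graded Hecke algebra (cf. [O2]). We include the proof. Let $\mathbf 1=\sum_w[w]$, and let $|\varphi|$ denote the sum of the coordinates of $\varphi\in\mathbb CW$.

**Lemma 4.3.** *Let $\nu$ be regular and write $\mathbf 1=\sum_wr_w(k,\nu)\varphi_w(k,\nu)$. With $\lambda=w\nu$,*
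$$|\varphi_w(k,\nu)|=\prod_{\alpha\in\Phi,\ w^{-1}\alpha<0}\Big(1-\frac{c_\alpha(k)}{\lambda(\alpha^\vee)}\Big),\qquad r_w(k,\nu)=\prod_{\alpha\in\Phi,\ w^{-1}\alpha>0}\Big(1-\frac{c_\alpha(k)}{\lambda(\alpha^\vee)}\Big).$$

*Proof.* For $\beta\in\Phi$ put $z_\beta=c_\beta(k)/\nu(\beta^\vee)$. Let $s=s_\alpha$ be a simple reflection with $\beta=w^{-1}\alpha>0$. By (F1), $(s+z_\beta)\varphi_w$ has eigenvalue $sw\nu$. Its $[sw]$-coordinate is $1$, so it equals $\varphi_{sw}$. Hence $|\varphi_{sw}|=(1+z_\beta)|\varphi_w|$.

The plane spanned by $\varphi_w$ and $\varphi_{sw}$ is $s$-stable. Its invariant line is spanned by $(1+s)\varphi_w=\varphi_{sw}+(1-z_\beta)\varphi_w$. Since $\mathbf 1$ is $s$-invariant, $r_w=(1-z_\beta)r_{sw}$.

We have $|\varphi_1|=1$, and $r_{w_0}=1$ for the longest element $w_0$. Induction gives
$$|\varphi_w|=\prod_{\beta\in\Phi,\ w\beta<0}(1+z_\beta),\qquad r_w=\prod_{\beta\in\Phi,\ w\beta>0}(1-z_\beta).$$
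Substitute $\alpha=-w\beta$ in the first product and $\alpha=w\beta$ in the second. ∎

## 5. Construction of the intertwiners

**Proposition 5.1.** *Let $0\ne m\in\{0,\pm1\}^\Lambda$ be supported in one $\Lambda_C$. There is an operator $D_m(k)\in\mathcal J(k,t_mk)\cap\mathcal A_{\mathcal O}$, polynomial in $k$, with symbol $\pi_C$. If $m=\ell$ is fundamental, then $\gamma_w(D_\ell(k))$ is the polynomial (1).*

*Proof.* Put $\kappa=t_mk$.

**Case I: all $m_j\in\{0,-1\}$.** Each $\kappa_j$ is then $k_j$ or $1-k_j$, so $\mathcal L(\kappa)=\mathcal L(k)$.

*Step 1.* We claim that
$$p(Y(\kappa))\,\Omega=\Omega\,p(Y(k))\qquad\text{for }p\in S(\mathfrak h)^W.\tag{6}$$
Write $p(Y(k))\Omega=H_p(k)\Omega$ with $H_p(k)$ a differential operator. By (F1) and (F2), $H_p(k)$ is $W$-invariant and commutes with $\mathcal L(k)$. It is the $(1,1)$ entry of $M(p(Y(k))\Omega)$. Moreover $p(\bar Y(k,\nu))=p(\nu)\,\mathrm{Id}$, as one sees on the basis $\varphi_w$. So $H_p(k)$ has an expansion over $Q_+$ with constant term $p(\partial)$.

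The difference $H_p(k)-H_p(\kappa)=\sum_{\beta\ne0}e^{-\beta}f_\beta(\partial)$ commutes with $\mathcal L(k)$. If $\beta$ is minimal with $f_\beta\ne0$, the coefficient of $e^{-\beta}$ in the commutator gives
$$\big((\nu-\beta,\nu-\beta)-(\nu,\nu)\big)f_\beta(\nu)=0,$$
a contradiction. So $H_p(k)=H_p(\kappa)$. Since $p(Y(k))$ commutes with $\Omega$, (6) follows.

*Step 2.* Let $I_1,I_2,\dots$ be basic homogeneous invariants of $W$. In linear coordinates on $\mathfrak h^*$ write
$$I_i(\lambda')-I_i(\lambda)=\sum_lB_{il}(\lambda',\lambda)(\lambda'_l-\lambda_l)$$
with $B_{il}$ homogeneous of degree $\deg I_i-1$, and put $q=\det(B_{il})$. By Cramer's rule, each $(\lambda'_l-\lambda_l)q$ lies in the ideal generated by the $I_i(\lambda')-I_i(\lambda)$. Also $q(\lambda,\lambda)$ is the Jacobian of the $I_i$, which is a nonzero multiple of $\pi=\prod_{\alpha\in\Phi}\alpha^\vee$. After rescaling $q$ we therefore have
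$$q(w\lambda,\lambda)=\begin{cases}\pi(\lambda)&\text{if }w=1,\\0&\text{otherwise.}\end{cases}\tag{7}$$

Write $q=\sum_iq'_i(\lambda')q''_i(\lambda)$ and set
$$Z=\sum_iq'_i(Y(\kappa))\,\Omega\,q''_i(Y(k)).$$
Polynomials in $(\lambda',\lambda)$ act on $\mathcal A$, with $\lambda'$ acting through $Y(\kappa)$ on the left and $\lambda$ through $Y(k)$ on the right. By (6) the ideal above kills $\Omega$. Hence each $\lambda'_l-\lambda_l$ kills $Z=q\cdot\Omega$. This means that $Z\in\mathcal J(k,\kappa)$. By (7), its symbol is $\pi$.

*Step 3.* Let $\nu$ be regular and $\lambda=w\nu$. Since $M_0(\Omega)\varphi=|\varphi|\,\mathbf 1$, formula (7) gives
$$M_0(Z)(\nu)\varphi_w(k,\nu)=|\varphi_w(k,\nu)|\;q(\bar Y(\kappa,\nu),\lambda)\mathbf 1=|\varphi_w(k,\nu)|\,r_w(\kappa,\nu)\,\pi(\lambda)\,\varphi_w(\kappa,\nu).$$
By Lemma 4.3,
$$\gamma_w(Z)=\prod_{\alpha\in\Phi,\ w^{-1}\alpha>0}\big(\alpha^\vee-c_\alpha(\kappa)\big)\prod_{\alpha\in\Phi,\ w^{-1}\alpha<0}\big(\alpha^\vee-c_\alpha(k)\big).\tag{8}$$

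*Step 4.* Let $\alpha\in\Phi\setminus C$. Then $c_\alpha(\kappa)=c_\alpha(k)$. So every $\gamma_w(Z)$ vanishes on the hyperplane $\lambda(\alpha^\vee)=c_\alpha(k)$ in $(k,\lambda)$-space. This hyperplane projects onto $\mathfrak h^*$, so its points with $\lambda$ non-resonant are dense in it.

By Lemma 4.2, the coefficients $p_i$ of $Z$ in (5), viewed as polynomials in $(k,\lambda)$, are divisible by $\alpha^\vee-c_\alpha(k)$. These linear forms are pairwise non-proportional. Hence
$$Z=D_m(k)\prod_{\alpha\in\Phi\setminus C}\big(Y_{\alpha^\vee}(k)-c_\alpha(k)\big)$$
with $D_m(k)\in\mathcal A_{\mathcal O}$ polynomial in $k$.

Right multiplication by the product is injective, by the uniqueness in (5). So $D_m(k)\in\mathcal J(k,\kappa)$. Its symbol is $\pi_C$, and $\gamma_w(D_m(k))$ is (8) with $\Phi$ replaced by $C$. If $m=\ell$ is fundamental, then for $\alpha\in C$ we have $c_\alpha(k)=-\langle\ell,k\rangle$ and $c_\alpha(\kappa)=|\Lambda_C|+\langle\ell,k\rangle$. This gives (1).

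**Case II: all $m_j\in\{0,1\}$.** The automorphism $w\mapsto\det(w)w$ of $\mathcal A$ fixes identity components and sends $Y_\xi(-k)$ to $Y_\xi(k)$. We have $t_m(x)=-t_{-m}(-x)$. So the image of $D_{-m}(-k)$ has all the required properties.

**Case III: $m$ has two nonzero entries of opposite sign.** Then $C=\{\epsilon_1,\dots,\epsilon_n\}$ lies in a component of type $BC_n$. The other elements of $\Phi$ in this component are $\epsilon_i\pm\epsilon_{i'}$ with $i<i'$.

Put $\zeta=\frac12\sum_i\epsilon_i$. Let $w_*\in W$ be the involution that sends $\epsilon_i$ to $-\epsilon_{n+1-i}$ and acts trivially on the other components. Since $\zeta-w\zeta\in P$ for all $w$, the formula
$$\sigma(S)=e^\zeta w_*Sw_*e^{-\zeta}$$
defines an automorphism of $\mathcal A_{\mathcal O}$.

The element $w_*$ permutes the positive roots $\epsilon_i-\epsilon_{i'}$, which are orthogonal to $\zeta$. The map $-w_*$ permutes the roots $\beta$ of the form $\epsilon_i$ or $\epsilon_i+\epsilon_{i'}$, which satisfy $\zeta(\beta^\vee)=1$. For such $\beta$ and $\alpha=-w_*\beta$ we have $\sigma(s_\alpha)=e^\beta s_\beta$, $\alpha(\xi)=-\beta(w_*\xi)$, and
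$$-e^\beta\,w_*(v_\alpha)=\frac{a_\alpha}{1-e^{-\beta}}-\frac{b_\alpha}{1+e^{-\beta}} .$$
Let a bar denote changing the sign of the $b$-coordinate on $C$. We have shown that
$$\sigma(Y_\xi(\bar k))=Y_{w_*\xi}(k)-\zeta(w_*\xi).$$
So $\sigma$ maps $\mathcal J(\bar k,\bar\kappa)\cap\mathcal A_{\mathcal O}$ into $\mathcal J(k,\kappa)$.

Now $\bar\kappa=t_{\bar m}\bar k$, and $\bar m$ falls under Case I or II. Put $D_m(k)=(-1)^n\sigma(D_{\bar m}(\bar k))$. Its symbol is $(-1)^nw_*(\pi_C)=\pi_C$.

The description of $\gamma_w$ through the identity component gives $\gamma_w(\sigma S)(\lambda)=\gamma_{w_*w}(S)(w_*(\lambda-\zeta))$. Apply this to (1) for $(\bar m,\bar k)$, where $(c^+,c^-)=(2,0)$ and $\langle\bar m,\bar k\rangle=\langle m,k\rangle$. With $\beta=-w_*\alpha$, the effect is to replace $\alpha^\vee$ by $1-\beta^\vee$ and to interchange the two sign conditions. After multiplication by $(-1)^n$ we get (1) with $(c^+,c^-)=(1,1)$. ∎

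**Corollary 5.2.** *For every $m\in\mathbb Z^\Lambda$ there is an operator $D_m(k)\in\mathcal J(k,t_mk)\cap\mathcal A_{\mathcal O}$, polynomial in $k$, with symbol $\prod_C\pi_C^{n_C(m)}$.*

*Proof.* We have $t_{\pm1}\circ t_i=t_{i\pm(-1)^i}$. So $t_{m_j}$ is a composite of $|m_j|$ maps $t_{\pm1}$. For $j\in\Lambda_C$, pad these words with $t_0$ to the common length $n_C(m)$ and run them simultaneously. Compose the corresponding operators from Proposition 5.1, treating one class after another. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $\ell\in L$, $k'=k+\ell$, and let $m\in\mathbb Z^\Lambda$ satisfy $t_mk=t_\ell k$. Suppose that for each $j$ either $m_j=\ell_j$ or $k'_j\notin\frac12+\mathbb Z_{\ge0}$. Then $S=\Delta_\ell^{-1}\tau_k(D_m(k))$ lies in $\mathcal S(k,k')$.*

*Proof.* By Lemma 2.1(c), $S\in\mathcal I(k,k')\cap\mathcal A_{\mathcal O}$.

Assume first that no $k'_j$ lies in $\frac12+\mathbb Z_{\ge0}$. Let $V\subset\mathbb C[P]$ be finite-dimensional and $T(k)$-stable. Then $SV\subset\mathcal O$ is finite-dimensional and $T(k')$-stable. Suppose that $SV\not\subset\mathbb C[P]$. Let $n\ge1$ be the largest pole order of any element of $SV$ along any wall. Say it is attained by $g$ along a wall of type $j$ for $\alpha$.

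Near a general point of that wall, $g=u^{-n}g_0(X_2,X_3,\dots)+O(u^{1-n})$ with $g_0\ne0$. By maximality of $n$, every $s_\beta g$ is $O(u^{-n})$. So (2) gives
$$T_\xi(k')g=\alpha(\xi)\big(-n+k'_j(1-(-1)^n)\big)u^{-n-1}g_0+O(u^{-n}).$$
Maximality of $n$ now forces $n$ to be odd and $k'_j=n/2$, a contradiction. By (F3), $S$ preserves $\mathbb C[P]$.

In general, keep $\ell$ and $m$ fixed, and vary those $k_j$ for which $m_j=\ell_j$. The equation $t_mk=t_\ell k$ remains true, and the preceding argument applies on a dense set of values. For $f\in\mathbb C[P]$, the class of $Sf$ in $\mathcal O/\mathbb C[P]$ depends polynomially on these $k_j$. It therefore vanishes identically. ∎

*Proof of Theorem A.* Part 1 is Lemma 2.1(b). Let $\ell\in L$. The integer solutions $m$ of
$$t_m(k_j)=t_{\ell_j}(k_j)$$
are $m=\ell_j$ and, precisely when $k_j\in\frac12+\mathbb Z$, also $m=-k_j-k'_j$. The second solution satisfies $m\ge\ell_j$ if and only if $k'_j<0$. Consequently:

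* the least $|m|$ among all solutions is $d(k_j,k'_j)$;
* the least $|m|$ among solutions with $m\ge\ell_j$ is $d^+(k_j,k'_j)$.

For part 2, choose for each $j$ a solution $m_j\ge\ell_j$ of least absolute value, and put $G=\Delta_\ell^{-1}\tau_k(D_m(k))$. By Lemma 6.1, $G\in\mathcal S(k,k')$. By Corollary 5.2, it has the stated symbol.

Let $0\ne S\in\mathcal S(k,k')$. By Lemma 2.1 its symbol is $\Delta_\ell^{-1}p$ with $p\in S(\mathfrak h)$. By Proposition 3.1, $(\alpha^\vee)^{n_C}$ divides $p$ for every class $C$ and every $\alpha\in C$. So $p=p_0\prod_C\pi_C^{n_C}$ for some $p_0\in S(\mathfrak h)$. The operator $S-G\,p_0(T(k))$ lies in $\mathcal S(k,k')$ and has smaller order than $S$. By induction, $G$ generates $\mathcal S(k,k')$. It generates freely because symbols multiply.

For part 3, choose each $m_j$ of least absolute value among all solutions. The same argument applies, with Lemma 2.1(c) in place of Lemma 6.1 and using only the first assertion of Proposition 3.1. ∎

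## 7. Proof of Theorem B

Put $G(\ell,k)=\Delta_\ell^{-1}\tau_k(D_\ell(k))$. It is polynomial in $k$, has the required symbol, and lies in $\mathcal S(k,k+\ell)$ by Lemma 6.1. Comparing its symbol with that in Theorem A gives part 1.

Call $k$ *generic* if no $k_j$ lies in $\frac12+\mathbb Z$. For generic $k$, the operator $G(\ell,k)$ is a generator, so it is determined by its symbol. Generic $k$ are dense, so the polynomial family is unique.

**Part 2.** Both sides of the identity are polynomial families with the same symbol, so they agree by uniqueness. The factorization follows because the $\ell_j$, $j\in\Lambda_C$, have equal parity. This makes $(\ell_j)_{j\in\Lambda_C}$ a sum of $n_C(\ell)$ vectors with entries $\pm1$.

**Part 3.** For $S\in\mathcal I(k,k+\ell)\cap\mathcal A_{\mathcal O}$ put $\Gamma_w(S)=\gamma_w(\tau_k^{-1}(\Delta_\ell S))$. The automorphism $\chi_\ell$ fixes identity components. So (3) and Lemma 4.1 show that $\Gamma_w$ is multiplicative, and that $\Gamma_w(p(T(k)))=p$. Proposition 5.1 and part 2 then give
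$$\gamma_w(D_\ell(k))=\Gamma_w(G(\ell,k))=\gamma_w(\ell,k).$$
In particular, $\gamma_w(\ell,k)$ does not depend on the chosen factorization.

For generic $k$, part 1 gives the asserted relation with some $r\in S(\mathfrak h)$, and applying $\Gamma_1$ identifies $r$. The top-degree part of the denominator $\gamma_1(\ell+\ell',k)$ is independent of $k$. After a linear change of coordinates and a rescaling, the denominator is therefore monic in one variable. Division with remainder shows that $r$ is polynomial in $k$ as well. So the relation holds for all $k$.

**Part 4.** Expand $\Delta_k=e^{\rho(k)}\prod_{\alpha>0}(1-e^{-\alpha})^{k_\alpha}$ as a formal series. For $f\in\mathcal O$ put
$$\Psi_k(f)=\Delta_k\sum_{w'\in W}(w'^{-1}f)\,[w'].$$
The definitions give $\Psi_k(\tau_k(S)f)=M(S)\Psi_k(f)$. Hence, for $G=G(\ell,k)$, the $[w]$-coordinates satisfy
$$\Psi_{k+\ell}(Gf)_w=\chi_\ell(w)\big(M(D_\ell(k))\Psi_k(f)\big)_w.\tag{9}$$

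Take $f=E(\mu,k)$ and $w=w_\mu$. The weight $\nu=\mu_++\rho(k)$ is regular and dominant. By (F3), $\Psi_k(f)=e^\nu(\varphi+\text{lower terms})$, where $\varphi$ is an eigenvector of $\bar Y(k,\nu)$ with eigenvalue $w\nu$ and $[w]$-coordinate $1$. So $\varphi=\varphi_w(k,\nu)$. By (9) and Lemma 4.1, the coefficient of $e^{\mu-w\rho(\ell)}$ in $Gf$ is
$$\chi_\ell(w)\,\gamma_w(\ell,k)(w\nu),\qquad w\nu=\mu+w\rho(k).$$

On the other hand, $Gf$ is a linear combination of those $E(\mu',k+\ell)$ whose eigenvalue $w_{\mu'}(\mu'_++\rho(k+\ell))$ equals $w\nu$. Since $\nu$ is regular and dominant, this forces $w_{\mu'}=w$ and $\mu'=\mu-w\rho(\ell)$. So $Gf$ is a multiple, possibly zero, of $E(\mu-w\rho(\ell),k+\ell)$. The multiple is the coefficient just computed. ∎
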